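\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathscr A}
\newcommand{\Om}{\Omega}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ho}{\mathring{H}^{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the Cialdea--Maz'ya criterion for functional
dissipativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent{\bf Abstract}
Let $E=\nabla(\A\nabla)$, where $\A$ is a bounded measurable complex matrix
with symmetric imaginary part. Cialdea and Maz'ya characterized the
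dissipativity of $E$ with respect to a function $\vf$ by an algebraic
inequality. We give a direct proof of their theorem. Sufficiency comes from a
polarization identity, and necessity from one explicit sequence of test
functions. The conditions they imposed on $\vf$ at the origin and at infinity
are replaced by the weaker requirement that $s\,\vf(s)\to0$ as $s\to0^+$.\par}

\section{Introduction}

\subsection{Historical background}

Let $\Om\subset\R^N$ be open and let
$$
Eu=\nabla(\A\nabla u),
$$
the entries of the $N\times N$ matrix $\A$ being complex functions in
$L^\infty(\Om)$. No ellipticity is assumed. When $\Im\A$ is symmetric and
$1<p<\infty$, Cialdea and Maz'ya \cite{CM05} showed that the Dirichlet problem
for $E$ is $L^p$-dissipative exactly when
$$
|p-2|\,|\la\Im\A(x)\xi,\xi\ra|\leq2\sqrt{p-1}\,\la\Re\A(x)\xi,\xi\ra
$$
for almost all $x\in\Om$ and all $\xi\in\R^N$. A related strict inequality,
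known as $p$-ellipticity, was introduced by Carbonaro and Dragi\v{c}evi\'c
\cite{CD} and by Dindo\v{s} and Pipher \cite{DP}.

In \cite{CM21} Cialdea and Maz'ya passed from powers to more general Young
functions. They went on to treat systems in \cite{CMlame,CMsys}, and surveyed
the theory in \cite{CMsurvey}. Kova\v{c} and \v{S}kreb \cite{KS} discussed the
corresponding notion of ellipticity in their work on bilinear embeddings in
Orlicz spaces.

\subsection{Functional dissipativity}

Given a positive function $\vf$ on $(0,+\infty)$, put
$$
\Phi(s)=\int_0^s t\,\vf(t)\,dt,\qquad
F(z)=\vf(|z|)\,z\quad(z\in\C\setminus\{0\}),\qquad F(0)=0 .
$$
Call $u$ \emph{admissible} if both $u$ and $F(u)$ belong to $\Ho(\Om)$.
Following \cite{CM21}, $E$ is called \emph{$L^\Phi$-dissipative} if
\begin{equation}\label{eq:def}
\Re\int_\Om\la\A\nabla u,\nabla F(u)\ra\,dx\geq0
\qquad\text{for every admissible }u.
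\end{equation}
Here $\nabla F(u)$ is the gradient of the composite function. Formally,
\eqref{eq:def} says that $\int_\Om\Phi(|u|)\,dx$ does not increase along
solutions of $\partial_tu=Eu$ which vanish on $\partial\Om$.

\subsection{The main result}

Theorem 1 of \cite{CM21} states that, for symmetric $\Im\A$, property
\eqref{eq:def} is equivalent to the validity of
\begin{equation}\label{eq:cond}
|s\,\vf'(s)|\,|\la\Im\A(x)\xi,\xi\ra|
\leq2\sqrt{\vf(s)\,[s\,\vf(s)]'}\;\la\Re\A(x)\xi,\xi\ra
\end{equation}
for almost all $x\in\Om$ and all $s>0$, $\xi\in\R^N$.

The original proof goes through the substitution $v=\sqrt{\vf(|u|)}\,u$. One
shows that $v\in\Ho(\Om)$, using the conjugate Young function and a theorem of
Deny. Two approximation arguments then show that \eqref{eq:def} is equivalent
to an inequality for all $v\in\Ho(\Om)$. Necessity further requires a
logarithmic phase, a freezing of the coefficients and a construction in polar
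coordinates (see \cite[Lemmas 1--5 and Section 6]{CM21}).

Our proof has none of these steps. We keep the unknown $u$ and write the
integrand of \eqref{eq:def} as a sum of two terms, each nonnegative under
\eqref{eq:cond}. For the converse we add, to a function which is locally equal
to the constant $s$, a sawtooth of height about $1/n$ and slope about $n$. The
small height freezes $\vf$ and $\vf'$ at $s$, and the large slope makes the
cut-off functions negligible. The complex amplitude is chosen so that just one
of the two terms survives.

The ingredients have the following origins. The splitting of
$|u|^{-1}\overline u\,\nabla u$ into real and imaginary parts is used in
\cite{CM05}. For powers, the pointwise approach to sufficiency is that of
\cite{CD}; see also Egert \cite{Egert}. For general $\Phi$, the expression in
our Lemma \ref{lem} appears in a formal computation in
\cite[Section 2.2]{KS}. The main simplification therefore concerns necessity.
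There we adapt the classical derivation of the Legendre--Hadamard condition by
rapid oscillations (see, e.g., \cite{Morrey}). Perturbations of a constant,
with the constant tending to infinity, were used for systems in
\cite{CM06,CMlame,CMsys}. Our cut-off is Minty's parametrization of a monotone
graph \cite{Minty}; for powers, an equation of the same kind occurs in Nittka
\cite{Nittka}.

\subsection{Structure of the paper}

Section \ref{sec:prelim} lists three textbook facts on Sobolev functions, which
are the only results we quote. Section \ref{sec:phi} gives the hypotheses on
$\vf$ and computes the integrand of \eqref{eq:def}. The criterion is proved in
Section \ref{sec:main}, which closes with remarks and examples.

\section{Preliminaries and notations}\label{sec:prelim}

Functions are complex valued unless we say otherwise, and
$\la\zeta,\zeta'\ra=\sum_j\zeta_j\overline{\zeta_j'}$. The real matrices
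$\Re\A$ and $\Im\A$ are formed entry by entry. The space $\Ho(\Om)$ is the
closure of $C_0^\infty(\Om)$ in $H^1(\Om)$. For a map $G$ of $\C=\R^2$ into
itself, $DG$ is the real differential.

\begin{itemize}
\item[(S1)] If $G:\C\to\C$ is $C^1$ with bounded differential and
$u\in H^1_{\rm loc}(\Om)$, then $G(u)\in H^1_{\rm loc}(\Om)$ and
$\partial_jG(u)=DG(u)[\partial_ju]$ (see \cite[Theorem 6.16]{LL}).
\item[(S2)] If $u,v\in H^1_{\rm loc}(\Om)$, then $\nabla u=\nabla v$ almost
everywhere on $\{u=v\}$ (see \cite[Theorem 6.19]{LL}).
\item[(S3)] A Lipschitz function with compact support in $\Om$ belongs to
$\Ho(\Om)$, as one sees by mollifying it.
\end{itemize}

\section{The function $\vf$ and a related quadratic form}\label{sec:phi}

Throughout, the positive function $\vf$ is subject only to
\begin{equation}\label{eq:hyp}
\vf\in C^1((0,+\infty)),\qquad [s\,\vf(s)]'>0\ \ (s>0),\qquad
\lim_{s\to0^+}s\,\vf(s)=0 .
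\end{equation}
These properties follow from the first three of the five conditions imposed in
\cite[Section 3.1]{CM21}. Set
$$
a=a(s)=[s\,\vf(s)]',\qquad b=b(s)=\vf(s),\qquad
\lambda(s)=\frac{a-b}{2\sqrt{ab}},
$$
and, for $\xi\in\R^N$,
$$
P_\pm(x,s,\xi)=\la\Re\A(x)\xi,\xi\ra\mp\lambda(s)\,\la\Im\A(x)\xi,\xi\ra .
$$
Since $a-b=s\,\vf'(s)$, \emph{inequality \eqref{eq:cond} says that $P_+\geq0$
and $P_-\geq0$.}

For $X,Y\in\R^N$ define
$$
Q(x,s,X+iY)=\Re\la\A(x)(X+iY),\,aX+i\,bY\ra .
$$
If $\Im\A$ is symmetric, this equals
$$
a\la\Re\A\,X,X\ra+b\la\Re\A\,Y,Y\ra-(a-b)\la\Im\A\,X,Y\ra .
$$
In that case the vectors $\xi_\pm=\sqrt a\,X\pm\sqrt b\,Y$ satisfy
\begin{align*}
\la\Re\A\,\xi_+,\xi_+\ra+\la\Re\A\,\xi_-,\xi_-\ra
&=2a\la\Re\A\,X,X\ra+2b\la\Re\A\,Y,Y\ra,\\
\la\Im\A\,\xi_+,\xi_+\ra-\la\Im\A\,\xi_-,\xi_-\ra
&=4\sqrt{ab}\,\la\Im\A\,X,Y\ra,
\end{align*}
and therefore
\begin{equation}\label{eq:pol}
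2\,Q(x,s,X+iY)=P_+(x,s,\xi_+)+P_-(x,s,\xi_-).
\end{equation}

\begin{lemma}\label{lem}
If $u$ is admissible, then almost everywhere in $\Om$
$$
\Re\la\A\nabla u,\nabla F(u)\ra=
\begin{cases}
Q\bigl(x,|u|,|u|^{-1}\overline u\,\nabla u\bigr)&\text{where }u\neq0,\\
0&\text{where }u=0.
\end{cases}
$$
\end{lemma}

\begin{proof}
By (S2), $\nabla u=0$ a.e.\ on $\{u=0\}$. For $k=2,3,\dots$, multiply $F$ by a
function in $C_0^\infty(\C\setminus\{0\})$ equal to $1$ for
$1/k\leq|z|\leq k$, and call the product $G_k$. By (S2) and (S1),
$$
\partial_jF(u)=\partial_jG_k(u)=DF(u)[\partial_ju]
\qquad\text{a.e.\ on }\{1/k<|u|<k\}.
$$
Thus $\partial_jF(u)=DF(u)[\partial_ju]$ a.e.\ on $\{u\neq0\}$. Since
$F(se^{i\theta})=s\,\vf(s)\,e^{i\theta}$, the differential $DF(se^{i\theta})$
multiplies the radial vector $e^{i\theta}$ by $a(s)$ and the tangential vector
$ie^{i\theta}$ by $b(s)$. So, writing $\nabla u=|u|^{-1}u\,(X+iY)$ with $X,Y$
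real, we have
$$
\nabla F(u)=|u|^{-1}u\,\bigl(a(|u|)X+i\,b(|u|)Y\bigr).
$$
The unimodular factor $|u|^{-1}u$ cancels in the inner product.
\end{proof}

\section{A necessary and sufficient condition}\label{sec:main}

\begin{theorem}\label{th}
Let $\Om\subset\R^N$ be open, let $\A$ have entries in $L^\infty(\Om)$ and
symmetric imaginary part, and let $\vf$ satisfy \eqref{eq:hyp}. Then $E$ is
$L^\Phi$-dissipative if and only if, for almost every $x\in\Om$, inequality
\eqref{eq:cond} holds for all $s>0$ and $\xi\in\R^N$.
\end{theorem}

\begin{proof}
\textit{Sufficiency.} If $P_\pm\geq0$, then $Q\geq0$ by \eqref{eq:pol}. By
Lemma \ref{lem}, $\Re\la\A\nabla u,\nabla F(u)\ra\geq0$ almost everywhere for
each admissible $u$.

\medskip
\textit{Necessity.} Fix $s>0$, $\xi\in\R^N\setminus\{0\}$, a sign $\pm$, and a
real $\eta\in C_0^\infty(\Om)$ with support $K$. Put
$c=a(s)^{-1/2}\pm i\,b(s)^{-1/2}$. For $X+iY=c\,\xi$ we have $\xi_\pm=2\xi$ and
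$\xi_\mp=0$, so \eqref{eq:pol} gives
\begin{equation}\label{eq:one}
Q(x,s,c\,\xi)=2\,P_\pm(x,s,\xi).
\end{equation}

We first need an admissible function equal to $s$ near $K$. By \eqref{eq:hyp},
$g(t)=t+F(t)$ maps $[0,+\infty)$ onto itself and has a $1$-Lipschitz inverse.
Take $0\leq\chi\in C_0^\infty(\Om)$ with $\chi=g(s)$ near $K$, and let
$u_0=g^{-1}(\chi)$. Then $u_0=s$ near $K$, and both $u_0$ and
$F(u_0)=\chi-u_0$ are Lipschitz with compact support in $\Om$.

Now let $h(t)=\operatorname{dist}(t,\mathbb Z)$ and, for $n\geq1$,
$$
u_n=u_0+w_n,\qquad
w_n(x)=\frac cn\,\eta(x)\,h\bigl(n^2\la\xi,x\ra\bigr).
$$
On $K$ as well as outside $K$ we have $F(u_n)=F(u_0)+F(s+w_n)-F(s)$. Since $F$
is Lipschitz near $s$ and $w_n\to0$ uniformly, (S3) shows that $u_n$ is
admissible for large $n$.

The function $\sigma_n(x)=h'(n^2\la\xi,x\ra)$ satisfies $\sigma_n^2=1$ almost
everywhere. Hence, uniformly on $K$ outside a null set, $u_n\to s$ and
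$$
\zeta_n:=\frac{\sigma_n}{n}\,\frac{\overline{u_n}}{|u_n|}\,\nabla u_n
=\frac{\overline{u_n}}{|u_n|}\,\bigl(c\,\eta\,\xi+O(n^{-2})\bigr)
\longrightarrow c\,\eta\,\xi .
$$
Insert $u_n$ in \eqref{eq:def} and divide by $n^2$. Outside $K$ we have
$u_n=u_0$. On $K$ we use Lemma \ref{lem} and the identity
$Q(x,s,t\zeta)=t^2Q(x,s,\zeta)$ for real $t$. The result is
$$
0\leq\int_KQ(x,|u_n|,\zeta_n)\,dx
+\frac1{n^2}\,\Re\int_{\Om\setminus K}\la\A\nabla u_0,\nabla F(u_0)\ra\,dx .
$$
Let $n\to\infty$. As $\A$ is bounded and $a,b$ are continuous at $s$, bounded
convergence and \eqref{eq:one} yield
$$
0\leq\int_KQ(x,s,c\,\eta\,\xi)\,dx=2\int_\Om\eta^2\,P_\pm(x,s,\xi)\,dx .
$$

Letting $\eta^2$ run through approximate identities, we get
$P_\pm(x,s,\xi)\geq0$ for almost every $x$. A single null set serves for both
signs and all rational $s$ and $\xi$. By continuity in $(s,\xi)$, it serves for
all $s>0$ and $\xi\in\R^N$. This is \eqref{eq:cond}.
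\end{proof}

\begin{remark}
Identity \eqref{eq:pol} uses symmetry only through
$\la\Im\A\,X,Y\ra=\la\Im\A\,Y,X\ra$, which is automatic for parallel $X$ and
$Y$. So \eqref{eq:one} holds for every $\A$. The same proof thus shows that
\eqref{eq:cond} is necessary without any symmetry assumption, a fact also noted
in \cite{CM21}.
\end{remark}

\begin{remark}
The last condition in \eqref{eq:hyp} cannot be dropped. Suppose that
$s\,\vf(s)\to m>0$ as $s\to0^+$, and let $u$ be admissible. The function
$\min\{|F(u)|,m\}$, extended by zero, lies in $H^1(\R^N)$. It equals $m$ where
$u\neq0$ and $0$ elsewhere, so its gradient vanishes by (S2). Hence $u=0$.
Then \eqref{eq:def} holds for every $\A$, whereas \eqref{eq:cond} fails for
$\A=-I$.
\end{remark}

The next two functions satisfy \eqref{eq:hyp} but not all the conditions of
\cite[Section 3.1]{CM21}. In both examples $\Im\A$ is symmetric.

\begin{example}
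Let $\vf(s)=\exp(\frac12\sin\log s)$. This function has no limit at the origin
and is not monotone near infinity. With $\gamma=\frac12\cos\log s$ we find
$\lambda=\gamma/(2\sqrt{1+\gamma})$, so that $\sup|\lambda|=1/(2\sqrt2)$.
Dissipativity is therefore equivalent to
$$
|\la\Im\A(x)\xi,\xi\ra|\leq2\sqrt2\,\la\Re\A(x)\xi,\xi\ra
$$
for almost all $x\in\Om$ and all $\xi\in\R^N$.
\end{example}

\begin{example}
Let $\vf(s)=s/(1+s^2)$. This function is among the examples in
\cite[Section 6]{CM21}, although $s\,\vf(s)$ has range $(0,1)$ and the range
$(0,+\infty)$ is required there. Theorem \ref{th} applies and confirms the
conclusion stated there. Indeed,
$\lambda(s)=(1-s^2)/\bigl(2\sqrt{2(1+s^2)}\bigr)$ is unbounded, so $E$ is
$L^\Phi$-dissipative exactly when, for almost all $x$, the matrix $\A(x)$ is
real and $\la\A(x)\xi,\xi\ra\geq0$ on $\R^N$.
\end{example}

\begin{thebibliography}{99}

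\bibitem{CD} A. Carbonaro, O. Dragi\v{c}evi\'c, Convexity of power functions
and bilinear embedding for divergence-form operators with complex coefficients,
\textit{J. Eur. Math. Soc.} 22 (2020), 3175--3221.

\bibitem{CM05} A. Cialdea, V. Maz'ya, Criterion for the $L^p$-dissipativity of
second order differential operators with complex coefficients,
\textit{J. Math. Pures Appl.} 84 (2005), 1067--1100.

\bibitem{CM06} A. Cialdea, V. Maz'ya, Criteria for the $L^p$-dissipativity of
systems of second order differential equations, \textit{Ric. Mat.} 55 (2006),
233--265.

\bibitem{CM21} A. Cialdea, V. Maz'ya, Criterion for the functional
dissipativity of second order differential operators with complex coefficients,
\textit{Nonlinear Anal.} 206 (2021), 112215; arXiv:2007.03043.

\bibitem{CMlame} A. Cialdea, V. Maz'ya, Criterion for the functional
dissipativity of the Lam\'e operator, arXiv:2108.06299.

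\bibitem{CMsurvey} A. Cialdea, V. Maz'ya, A survey of functional and $L^p$
dissipativity theory, arXiv:2111.02292.

\bibitem{CMsys} A. Cialdea, V. Maz'ya, The functional dissipativity of certain
systems of partial differential equations, arXiv:2208.07456.

\bibitem{DP} M. Dindo\v{s}, J. Pipher, Regularity theory for solutions to
second order elliptic operators with complex coefficients and the $L^p$
Dirichlet problem, \textit{Adv. Math.} 341 (2019), 255--298.

\bibitem{Egert} M. Egert, On $p$-elliptic divergence form operators and
holomorphic semigroups, arXiv:1812.09154.

\bibitem{KS} V. Kova\v{c}, K. A. \v{S}kreb, Bilinear embedding in Orlicz spaces
for divergence-form operators with complex coefficients, arXiv:2110.15812.

\bibitem{LL} E. H. Lieb, M. Loss, \textit{Analysis}, 2nd ed., Amer. Math. Soc.,
Providence, 2001.

\bibitem{Minty} G. J. Minty, Monotone (nonlinear) operators in Hilbert space,
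\textit{Duke Math. J.} 29 (1962), 341--346.

\bibitem{Morrey} C. B. Morrey, \textit{Multiple Integrals in the Calculus of
Variations}, Springer, Berlin, 1966.

\bibitem{Nittka} R. Nittka, Projections onto convex sets and
$L^p$-quasi-contractivity of semigroups, \textit{Arch. Math.} 98 (2012),
341--353.

\end{thebibliography}

\end{document}
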